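\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\br}{\bar\rho}
\newcommand{\bS}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\tL}{\widetilde L}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}

\title{The Sharp Viscosity Exponent for Large Strong Solutions\\ to the 3D Full Compressible Navier--Stokes Equations\\ with Density-dependent Viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}

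\begin{document}
\maketitle

\begin{abstract}
We study the Cauchy problem for a heat-conducting compressible gas in $\R^3$ with viscosities proportional to $\rho^\al$, constant heat conductivity, and large far-field density $\br$. For $\al>4$, Li, Lu, Shang and Yu proved that initial velocities and temperatures of any size generate a global strong solution with $\frac23\br\le\rho\le\frac43\br$, and they asked what happens for $\al\le4$. We prove that this statement is true for every $\al>2$ and false for every $0<\al\le2$. For $\al>2$, the initial density may differ from $\br$ by a small multiple of $\br$, and the bounds on the temperature and on the normalized $H^2$ norm do not depend on $\br$. For $\al\le2$, a smooth hot spot, chosen independently of $\br$, admits no global strong solution whose density stays in a prescribed interval $[\br/N,N\br]$. In the range $1<\al\le2$ we obtain global solutions under a smallness condition that does not depend on $\br$. All the global solutions constructed decay at the rates of the heat equation, up to the second derivatives.
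\end{abstract}

\section{Introduction}

A viscous, heat-conducting ideal gas in $\R^3$ with density $\rho$, velocity $u$ and absolute temperature $\theta$ obeys the full compressible Navier--Stokes equations
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
\rho\dot u+\D P=\dv\big(\rho^\al\bS(u)\big),\\
\rho\dot\theta+P\dv u=\rho^\al\bS(u):\D u+\kappa\Delta\theta.
\end{cases}
\end{equation}
Here $\dot f=f_t+u\cdot\D f$, the pressure is $P=R\rho\theta$, the specific heat is normalized to $1$, and
\[
\bS(u)=\mu\big(\D u+(\D u)^\top\big)+\lambda\dv u\,\mathbb I_3 .
\]
The constants satisfy $\al,\mu,\kappa,R>0$ and $2\mu+3\lambda\ge0$. We prescribe
\begin{equation}\label{data}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0),\qquad (\rho,u,\theta)\to(\br,0,1)\quad\text{as }|x|\to\infty .
\end{equation}

We first recall some results for constant viscosities. In 1980, Matsumura and Nishida \cite{MN} constructed global solutions near a constant state. Hoff \cite{Hoff} allowed discontinuous data in 1997, and Danchin \cite{D01} treated small data in critical Besov spaces in 2001. In 2018, Huang and Li \cite{HL} obtained global classical solutions with small energy and large oscillations. Some restriction on the data is needed: Gu and Huang \cite{GH} have recently constructed imploding solutions.

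When the viscosities grow with the density, a large value of $\br$ can take the place of smallness. For isentropic flows with pressure $\rho^\gamma$, this was shown by Yu \cite{Yu} in 2023 for a limited range of $(\al,\gamma)$. In 2024, Huang, Li and Zhang \cite{HLZ1} extended the range to $\al>\max\{\frac{\gamma+1}2,\frac{5q(\gamma-1)}{2(4q-3)}\}$, for $\D\rho_0\in L^q$ with $3<q<6$. They also treated inhomogeneous incompressible flows with $\al>1$ in \cite{HLZ2}. For temperature-dependent coefficients and a large far-field temperature, see Li, Lu and Shang \cite{LLS}.

For system \eqref{NS}, the best result known to us is due to Li, Lu, Shang and Yu \cite{LLSY}. They assume that $\al>4$, that $\theta_0$ is bounded away from zero, and that
\begin{equation}\label{old}
\|\rho_0-\br\|_{H^2}\le C_0,\qquad (u_0,\theta_0-1)\in H^2 .
\end{equation}
They prove that, once $\br$ is large enough, there is a global strong solution with
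\begin{equation}\label{band}
\tfrac23\br\le\rho\le\tfrac43\br\qquad\text{on }[0,\infty)\times\R^3 ,
\end{equation}
and they leave the case $\al\le4$ as an open problem. In this paper we determine all the exponents for which this statement holds.

Put $V=(\rho/\br-1,u,\theta-1)$ and let $V_0$ be its initial value. A \emph{strong solution} on $[0,T]$ is a solution with
\[
V\in C([0,T];H^2),\qquad (u,\theta-1)\in L^2(0,T;H^3),\qquad \inf\rho>0,\qquad\inf\theta>0 .
\]
We write $B^s$ for the Besov space $\dot B^s_{2,1}(\R^3)$. Our first result is the following.

\begin{theorem}\label{th1}
Let $\al>2$. There is $\delta>0$, depending only on $\al,\mu,\lambda,R$, with the following property. For every $M\ge1$ there is $L=L(M,\al,\mu,\lambda,\kappa,R)$ such that, if $\br\ge L$ and
\begin{equation}\label{hyp}
\|V_0\|_{H^2}\le M,\qquad \|\rho_0/\br-1\|_{B^{3/2}}\le\delta,\qquad \theta_0\ge\underline\theta>0,
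\end{equation}
then \eqref{NS}--\eqref{data} has a unique global strong solution. It satisfies \eqref{band},
\begin{equation}\label{reg}
\begin{cases}
V\in L^\infty(0,\infty;H^2),\qquad \rho_t\in L^\infty(0,\infty;H^1),\\
\D\rho\in L^2(0,\infty;H^1),\qquad(\D u,\D\theta)\in L^2(0,\infty;H^2),\\
(u_t,\theta_t)\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1),
\end{cases}
\end{equation}
and
\begin{equation}\label{conv}
\lim_{t\to\infty}\|V(t)\|_{H^2}=0 .
\end{equation}
Moreover, for all $t\ge0$,
\begin{gather}
\|V(t)\|_{H^2}\le C_M,\qquad \underline\theta/2\le\theta\le C_M,\label{unif}\\
\|\rho(t)/\br-1\|_{L^\infty}\le C\|\rho_0/\br-1\|_{B^{3/2}}+C_M(\kappa\br^{\al-2})^{-1/6},\label{rate}
\end{gather}
where $C$ depends only on $\al,\mu,\lambda,R$, and $C_M$ depends also on $M$.
\end{theorem}

\begin{remark}
Since $H^2\subset B^{3/2}$, the condition on the density holds as soon as $\|\rho_0-\br\|_{H^2}\le c\br$ with a fixed small $c$. It is therefore much weaker than \eqref{old}. The bounds \eqref{unif} are independent of $\br$, unlike those of \cite{LLSY}. The theorem of \cite{LLSY} also lists $u\in L^2(0,\infty;W^{2,4})$. Here \eqref{reg} gives this for the derivatives of $u$. For $u$ itself, it fails for general $H^2$ data even for the heat equation, and it follows from Theorem \ref{th4} when $q_0<12/7$.
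\end{remark}

Our second result shows that the exponent $2$ cannot be lowered or attained, even if \eqref{band} is replaced by a much wider interval.

\begin{theorem}\label{th2}
Let $0<\al\le2$ and $N>1$. There are a radial function $\theta_0\ge1$ with $\theta_0-1\in C_c^\infty$ and a number $T_N$, both independent of $\br$, such that the following holds for every $\br\ge1$. No strong solution on $[0,T_N(1+\br^{\al-1})]$ with initial data $(\br,0,\theta_0)$ satisfies
\[
\br/N\le\rho\le N\br
\]
throughout that time interval.
\end{theorem}

\begin{remark}
These data satisfy \eqref{old}. By elliptic regularity, the solutions of \cite{LLSY} are strong solutions in our sense. Hence the statement ``every $(u_0,\theta_0)$ generates a global strong solution satisfying \eqref{band} when $\br$ is large'' holds \emph{if and only if} $\al>2$. Theorem \ref{th2} is not a blow-up result. We do not decide whether arbitrary data have global strong solutions, with large density variations, when $\al\le2$.
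\end{remark}

Thus for $\al\le2$ the bounds \eqref{band} require a restriction on the data. For $\al>1$, a restriction independent of $\br$ is enough.

\begin{theorem}\label{th3}
Let $\al>0$. There is $\delta_0>0$, depending only on $\al,\mu,\lambda,R$, such that if $\br^\al\ge\kappa$, $V_0\in H^2$ and
\[
\|V_0\|_{B^{3/2}}+\br^{1-\al}\|V_0\|_{B^{1/2}}\le\delta_0,
\]
then there is a unique global strong solution. It satisfies \eqref{band}, \eqref{reg}, \eqref{conv} and $\frac23\le\theta\le\frac43$. In particular, if $\al>1$, this applies for all large $\br$ to every $V_0\in H^2$ with $\|V_0\|_{B^{3/2}}\le\delta_0/2$.
\end{theorem}

We turn to the asymptotic behavior. For $\al>4$, the $H^1$ norm of $V$ is shown in \cite{LLSY} to decay at the rate given below for $i=0$, and the faster decay of derivatives is left open. For related estimates see \cite{DX}, where the data are small, and \cite{LLS}, where the coefficients depend on the temperature.

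\begin{theorem}\label{th4}
Let $(\rho,u,\theta)$ be a solution given by Theorem \ref{th1} or \ref{th3}. If $V_0\in L^{q_0}$ for some $q_0\in[1,2]$, then
\[
\|\D^iV(t)\|_{L^2}\le\bar C(1+t)^{-\frac34\left(\frac2{q_0}-1\right)-\frac i2},\qquad i=0,1,2,
\]
where $\bar C$ depends on $\br$, the physical constants and the data.
\end{theorem}

Let us explain the proofs. The kinematic viscosity and the thermal diffusivity are of sizes
\[
\nu=\br^{\al-1},\qquad\ep=\kappa/\br .
\]
When $\nu$ is large, a pressure excess changes the density in a time of order $\nu$, whereas conduction removes a temperature excess in a time of order $1/\ep$. The outcome depends on the ratio of these two times,
\[
K=\nu\ep=\kappa\br^{\al-2}.
\]
\begin{itemize}
\item \emph{Global existence.} As in \cite{Hoff,LLSY}, we treat an initial time interval separately. We choose its length between $1/\ep$ and $\nu$, which is possible when $K$ is large. On this interval the density hardly moves, while the velocity and the temperature flatten. We then apply a small-data theorem in a scale-invariant norm. Its threshold must not depend on $\ep/\nu=\kappa\br^{-\al}$, which tends to zero. We use Danchin's dyadic energy method \cite{D00,D01}, with the pressure as an unknown, as is usual for gases without heat conduction \cite{DM}. Two Lyapunov functionals separate the damping of the pressure from the slower damping of the temperature.
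\item \emph{Sharpness.} A localized form of the minimum entropy principle (compare \cite{Tad}) shows that a hot core stays hot for a time of order $1/\ep$. If the density were confined, the core would keep a high pressure. A weighted momentum identity, in the spirit of Morawetz's multiplier and of \cite{Sid}, shows that this can last only for a time of order $1+\nu$.
\end{itemize}

Section \ref{s2} collects the notation and standard tools. Theorems \ref{th1} and \ref{th3} are proved in \S\ref{s3}, Theorem \ref{th2} in \S\ref{s4}, and Theorem \ref{th4} in \S\ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Notations and reformulation}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\R^3)$, and $\int$ for integration over $\R^3$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $\al,\mu,\lambda,R$. A subscript indicates a further dependence. In particular, the constants do not depend on $\nu$, $\ep$ or time. Set
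\[
r=\rho/\br,\quad a=r-1,\quad\vt=\theta-1,\quad p=r\theta-1,\quad V=(a,u,\vt),\quad U=(p,u,\vt).
\]
Then \eqref{NS} becomes
\begin{equation}\label{S}
\begin{cases}
r_t+\dv(ru)=0,\\
r\dot u+R\D p=\nu\dv\big(r^\al\bS(u)\big),\\
r\dot\theta+Rr\theta\dv u=Q+\ep\Delta\theta,\qquad Q=\nu r^\al\bS(u):\D u .
\end{cases}
\end{equation}
We regard $\nu,\ep>0$ as free parameters. For $\ell>0$,
\begin{equation}\label{scale}
(r,u,\theta)(\ell t,\ell x)\quad\text{solves \eqref{S} with parameters }(\nu/\ell,\ep/\ell).
\end{equation}
Let $\cL u=\dv\bS(u)=\mu\Delta u+(\mu+\lambda)\D\dv u$. Splitting $\bS(u)$ into its trace and trace-free parts, and integrating by parts, we find
\begin{equation}\label{coerc}
|\bS(u)|^2\le C\,\bS(u):\D u,\qquad \int\bS(u):\D u=-\langle\cL u,u\rangle\ge\mu\|\D u\|^2 .
\end{equation}

We use the classical local theory; see \cite{Nash,Valli} and, for the present system, \cite[Proposition 2.1]{LLSY}.

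\begin{proposition}\label{local}
If $V_0\in H^2$, $\inf r_0>0$ and $\inf\theta_0>0$, then \eqref{S} has a unique local strong solution. Its life span is bounded below in terms of the parameters, $\|V_0\|_{H^2}$, $\inf r_0$ and $\inf\theta_0$.
\end{proposition}

In $H^2$ this follows from the usual iteration: the iterates are bounded by the linear estimates in the proof of Lemma \ref{layer} below, and they converge in $L^\infty(0,T;L^2)$.

Multiply the three equations of \eqref{S} by $R\ln r$, $u$ and $1-1/\theta$, integrate, and add. This gives the entropy identity
\begin{equation}\label{entropy}
\ddt\int\Big(\frac r2|u|^2+R(r\ln r-r+1)+r(\theta-1-\ln\theta)\Big)+\int\Big(\frac Q\theta+\ep|\D\ln\theta|^2\Big)=0 .
\end{equation}

\subsection{Inequalities}

Let $f_j=\dot\Delta_jf$, $j\in\mathbb Z$, be the homogeneous Littlewood--Paley blocks, with spectrum in $\{\frac342^j\le|\xi|\le\frac832^j\}$. On a time interval $[0,T]$, put
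\[
\|f\|_{B^s_q}=\big\|(2^{js}\|f_j\|)_j\big\|_{\ell^q},\qquad
\|f\|_{\tL^mB^s_q}=\big\|(2^{js}\|f_j\|_{L^m(0,T;L^2)})_j\big\|_{\ell^q}.
\]
Thus $B^s=B^s_1$ and $B^s_2=\dot H^s$. These norms are applied only to functions that are square integrable in $x$. We have
\begin{equation}\label{emb}
\|f\|_{L^\infty}\le C\|f\|_{B^{3/2}}\le C\|\D f\|^{1/2}\|\D^2f\|^{1/2},\qquad\|f\|_{B^{1/2}}\le C\|f\|_{H^1},
\end{equation}
and $\|f(\ell\,\cdot)\|_{B^s_q}\simeq\ell^{s-3/2}\|f\|_{B^s_q}$. The next lemma contains the standard product and commutator estimates; see \cite[Chapter 2]{BCD}.

\begin{lemma}\label{prod}
Let $q\in\{1,2\}$ and $\frac1m=\frac1{m_1}+\frac1{m_2}=\frac1{m_3}+\frac1{m_4}$. Then
\begin{align}
\|fg\|_{\tL^mB^\sigma_q}&\le C\|f\|_{\tL^{m_1}B^{3/2}}\|g\|_{\tL^{m_2}B^\sigma_q},&&0\le\sigma\le1,\label{P1}\\
\|fg\|_{\tL^mB^\sigma_q}&\le C\|f\|_{\tL^{m_1}B^{3/2}}\|g\|_{\tL^{m_2}B^\sigma_q}+C\|g\|_{\tL^{m_3}B^{3/2}}\|f\|_{\tL^{m_4}B^\sigma_q},&&0\le\sigma\le2,\label{P2}
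\end{align}
and, for $0\le\sigma\le2$,
\begin{equation}\label{P3}
\Big\|\big(2^{j\sigma}\|[u\cdot\D,\dot\Delta_j]f\|_{L^m(0,T;L^2)}\big)_j\Big\|_{\ell^q}\le C\|\D u\|_{\tL^mB^{3/2}}\|f\|_{\tL^\infty B^\sigma_q}.
\end{equation}
The same estimates hold for functions of $x$ alone.
\end{lemma}

Let $F$ be real analytic near $0$, with $F(0)=0$. Applying \eqref{P2} to its power series gives
\begin{equation}\label{P4}
\|F(U)\|_{\tL^\infty B^\sigma_q}\le C_F\|U\|_{\tL^\infty B^\sigma_q},\qquad0\le\sigma\le2,
\end{equation}
when $\|U\|_{\tL^\infty B^{3/2}}$ is small enough. Since $p=a+\vt+a\vt$ and $a=(p-\vt)/(1+\vt)$, the $B^\sigma_q$ norms of $U$ and $V$ are equivalent as soon as one of them is small in $B^{3/2}$.

\section{Global Existence of Large Strong Solutions}\label{s3}

The proof rests on two propositions. The first shows that large data become small in the relevant norm.

\begin{proposition}\label{pA}
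For every $M\ge1$ there are $K_M,C_M$ with the following property. Suppose that $\ep\le\nu$, $K=\nu\ep\ge K_M$, $\|V_0\|_{H^2}\le M$, $|a_0|\le\frac14$ and $\theta_0\ge\underline\theta>0$. Then the strong solution of \eqref{S} exists on an interval $[0,t_1]$ on which $\|V\|_{H^2}\le C_M$, $|a|\le\frac13$ and $\theta\ge\underline\theta/2$. Moreover,
\begin{equation}\label{small1}
\sup_{[0,t_1]}\|a-a_0\|_{B^{3/2}}+\|(u,\vt)(t_1)\|_{B^{3/2}}+\nu^{-1}\|V(t_1)\|_{B^{1/2}}\le C_MK^{-1/6}.
\end{equation}
\end{proposition}

The second is a small-data theorem that is uniform in $\nu$ and $\ep$.

\begin{proposition}\label{pB}
There is $\delta_0>0$, depending only on $\al,\mu,\lambda,R$, with the following property. Suppose that $\ep\le\nu$, $V_0\in H^2$ and
\[
\mathfrak d:=\|V_0\|_{B^{3/2}}+\nu^{-1}\|V_0\|_{B^{1/2}}\le\delta_0 .
\]
Then the strong solution of \eqref{S} is global and satisfies \eqref{reg} and \eqref{conv}. For all $t\ge0$,
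\begin{equation}\label{pBb}
|a|,|\vt|\le\tfrac13,\qquad\|V(t)\|_{B^{3/2}}\le C\mathfrak d,\qquad\|V(t)\|_{H^2}\le C(1+\nu^{-1})\|V_0\|_{H^2}.
\end{equation}
\end{proposition}

\subsection{Estimates on the initial time interval}

\begin{lemma}\label{layer}
Let $M\ge1$, $\|V_0\|_{H^2}\le M$, $|a_0|\le\frac14$ and $\theta_0\ge\underline\theta>0$. There are $\tau_M,C_M>0$ such that, for all $\nu,\ep>0$, the solution exists on $[0,\nu\tau_M]$. On this interval $|a|\le\frac13$, $\theta\ge\underline\theta/2$, and
\begin{gather}
\|V(t)\|_{H^2}^2+\int_0^t\big(\nu\|\D u\|_{H^2}^2+\ep\|\D\vt\|_{H^2}^2\big)\dif t'\le C_M,\label{L1}\\
\|a(t)-a_0\|_{B^{3/2}}\le C_M(t/\nu)^{1/4}.\label{L2}
\end{gather}
\end{lemma}

\begin{proof}
Set
\[
I(t)=\int_0^t\|\D u\|_{H^2}\dif t',\qquad A(t)=\sup_{[0,t]}\|u\|_{H^2}^2+\nu\int_0^t\|\D u\|_{H^2}^2\dif t',
\]
so that $I(t)^2\le(t/\nu)A(t)$. We use the inequalities
\begin{gather}
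\big|\langle\D^2(u\cdot\D f),\D^2f\rangle\big|\le C\|\D u\|_{H^2}\|\D^2f\|^2,\label{convect}\\
\|f\|_{L^\infty}+\|\D f\|_{L^3}\le C\|f\|^{1/4}\|\D^2f\|^{3/4}.\label{GN}
\end{gather}
The first follows from an integration by parts and the embeddings $H^2\subset L^\infty$, $H^1\subset L^3$, $\dot H^1\subset L^6$. The second is the Gagliardo--Nirenberg inequality.

\textbf{Step 1}: \emph{The density and the lower bound of the temperature.}
The continuity equation gives
\[
\ddt\|a\|_{H^2}\le C\|\D u\|_{H^2}(1+\|a\|_{H^2}),\qquad\|a_t\|_{H^1}\le C\|\D u\|_{H^2}(1+\|a\|_{H^2}),
\]
and $\ln r$ changes by at most $CI(t)$ along particle paths.

Next let $m(t)=\underline\theta\exp(-R\int_0^t\|\dv u\|_{L^\infty}\dif t')$. Since $\underline\theta\le1$, the function $z=(m-\theta)_+$ belongs to $H^1$. As $Q\ge0$,
\[
r(\partial_t+u\cdot\D)(m-\theta)-\ep\Delta(m-\theta)\le-Rr(m-\theta)\dv u .
\]
Testing with $z$ gives $\ddt\int rz^2\le2R\|\dv u\|_{L^\infty}\int rz^2$. Hence $z=0$, that is, $\theta\ge m$.

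It follows that there is $\eta_M\in(0,1]$ such that, as long as $I(t)\le\eta_M$,
\begin{equation}\label{dens}
\|a\|_{H^2}\le2M,\qquad|a|\le\tfrac13,\qquad\theta\ge\underline\theta/2,\qquad\|a-a_0\|_{H^1}\le C_MI(t).
\end{equation}
We assume $I(t)\le\eta_M$ in Steps 2 and 3.

\textbf{Step 2}: \emph{The velocity.}
Testing the momentum equation with $u$ and using \eqref{coerc}, we get
\begin{equation}\label{u0}
\ddt\int r|u|^2+c\nu\|\D u\|^2\le C\nu^{-1}\|p\|^2 .
\end{equation}
Now write that equation as
\[
\dot u=\nu\dv\big(r^{\al-1}\bS(u)\big)+\nu r^{\al-2}\bS(u)\D r-Rr^{-1}\D p .
\]
Apply $\D^2$, test with $\D^2u$, and move one derivative from each term on the right onto $\D^2u$. By \eqref{dens},
\[
\|[\D^2,r^{\al-1}]\bS(u)\|+\|\D(r^{\al-2}\bS(u)\D r)\|\le C_M\big(\|\D u\|_{L^\infty}+\|\D^2u\|_{L^3}\big),
\]
and $\|\D(r^{-1}\D p)\|\le C_M\|p\|_{H^2}$. Then \eqref{coerc}, \eqref{convect}, \eqref{GN} and Young's inequality give
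\[
\ddt\|\D^2u\|^2+c\nu\|\D^3u\|^2\le C_M\nu\|\D u\|^2+C_M\nu^{-1}\|p\|_{H^2}^2+C\|\D u\|_{H^2}\|\D^2u\|^2 .
\]
Add a large multiple of \eqref{u0}, depending on $M$. Since $I\le1$, Gronwall's lemma yields
\begin{equation}\label{Aest}
A(t)\le C_M\Big(1+\frac t\nu\sup_{[0,t]}\|p\|_{H^2}^2\Big).
\end{equation}

\textbf{Step 3}: \emph{The temperature.}
We have $\dot\vt=\ep r^{-1}\Delta\vt+G$ with $G=-R\theta\dv u+Q/r$. Since $H^2$ is an algebra,
\[
\|G\|_{H^2}\le C_M(1+\|\vt\|_{H^2})\|\D u\|_{H^2}+C_M\nu\|\D u\|_{H^2}^2 .
\]
Testing with $r\vt$ gives $\frac12\ddt\int r\vt^2+\ep\|\D\vt\|^2=\int rG\vt$. If we apply $\Delta$ and test with $\Delta\vt$, the conduction term contributes
\[
-\ep\int r^{-1}|\D\Delta\vt|^2-\ep\int\Delta\vt\,\D r^{-1}\cdot\D\Delta\vt\le-c\ep\|\D^3\vt\|^2+C_M\ep\|\D\vt\|^2,
\]
by \eqref{GN} and $\|\D r^{-1}\|_{L^6}\le C_M$. So $E=\|\Delta\vt\|^2+C_M'\int r\vt^2$, with $C_M'$ large, satisfies
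\[
E'+c\ep\|\D\vt\|_{H^2}^2\le C_M\|\D u\|_{H^2}(E+E^{1/2})+C_M\nu\|\D u\|_{H^2}^2E^{1/2}.
\]
Applying Gronwall's lemma to $E^{1/2}$ and then integrating this inequality, we obtain
\begin{equation}\label{Test}
\sup_{[0,t]}\|\vt\|_{H^2}^2+\ep\int_0^t\|\D\vt\|_{H^2}^2\dif t'\le C_M(1+A(t))^2 .
\end{equation}

\textbf{Step 4}: \emph{Conclusion.}
Since $\|p\|_{H^2}\le C_M(1+\|\vt\|_{H^2})$, \eqref{Aest} and \eqref{Test} give
\[
A(t)\le C_M^*\big(1+(t/\nu)(1+A(t))^2\big)
\]
for some $C_M^*\ge M^2$. Choose $\tau_M$ so that $\tau_M(1+3C_M^*)^2\le1$ and $3C_M^*\tau_M\le\eta_M^2/4$. For $t\le\nu\tau_M$, the bounds $A\le3C_M^*$ and $I\le\eta_M$ then improve to $A\le2C_M^*$ and $I\le\eta_M/2$. By continuity and Proposition \ref{local}, the solution exists on $[0,\nu\tau_M]$ and \eqref{L1} holds. Finally, \eqref{emb} and \eqref{dens} give $\|a-a_0\|_{B^{3/2}}\le C_MI^{1/2}$, which is \eqref{L2}.
\end{proof}

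\begin{proof}[Proof of Proposition \ref{pA}]
Take $K_M=\max\{1,\tau_M^{-3/2}\}$, so that $\nu K^{-2/3}\le\nu\tau_M$. By \eqref{L1} and $\ep\le\nu$, there is $t_1\in(0,\nu K^{-2/3}]$ such that
\[
\|\D(u,\vt)(t_1)\|_{H^2}^2\le\frac{C_M}{\ep\nu K^{-2/3}}=C_MK^{-1/3}.
\]
By \eqref{emb}, this bounds the second term of \eqref{small1}. The first term is bounded by \eqref{L2}. The third is at most $C_M/\nu\le C_MK^{-1/2}$.
\end{proof}

\subsection{Linear estimates uniform in the conductivity}

In this subsection and the next, $\nu=1$ and $0<\ep\le1$. Put $\gamma=1+R$ and $b=r^{-1}-1$. In the unknown $U$, system \eqref{S} takes the form
\begin{equation}\label{lin}
\begin{cases}
p_t+w\cdot\D p+\gamma\dv u-\ep\Delta\vt=f,\\
u_t+w\cdot\D u+R\D p-\cL u=g,\\
\vt_t+w\cdot\D\vt+R\dv u-\ep\Delta\vt=h,
\end{cases}
\end{equation}
with $w=u$ and
\begin{equation}\label{fgh}
\begin{aligned}
f&=-\gamma p\dv u+Q,\\
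g&=r^{-1}\dv\big((r^\al-1)\bS(u)\big)+b(\cL u-R\D p),\\
h&=-R\vt\dv u+Q/r+\ep b\Delta\vt .
\end{aligned}
\end{equation}
We first study \eqref{lin} as a linear system at a single frequency. We abbreviate the norm of $L^m(0,T;L^2)$ by $|\cdot|_m$.

\begin{lemma}\label{linear}
Let $k=2^j$, $\Lambda=\max\{1,k\}$ and $w\in L^2(0,T;W^{1,\infty})$. Suppose that $U=(p,u,\vt)$ solves \eqref{lin} and has spectrum in $\{\frac34k\le|\xi|\le\frac83k\}$. Set
\begin{align*}
\mathcal X&=\Lambda|U|_\infty+k^2(|u|_1+|u|_2)+\min\{k,k^2\}|p|_1+k|p|_2+\ep k^2\Lambda|\vt|_1,\\
\mathcal N&=\Lambda|(f,h)|_1+|g|_1+|g|_2+\Lambda|U|_\infty\sum_{m=1,2}\|\D w\|_{L^m(0,T;L^\infty)} .
\end{align*}
Then
\begin{equation}\label{linest}
\mathcal X\le C\big(\Lambda\|U(0)\|+\mathcal N\big).
\end{equation}
If $w=0$ and $k\le1$, then also
\begin{equation}\label{duh}
\|U(t)\|\le Ce^{-c\ep k^2t}\|U(0)\|+C\int_0^te^{-c\ep k^2(t-t')}\|(f,g,h)(t')\|\dif t' .
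\end{equation}
\end{lemma}

\begin{proof}
Put $d=\dv u$, $z=p-\vt$, $\beta=2\mu+\lambda>0$, and
\[
y=\|u\|+\Lambda\|(p,\vt)\|,\qquad n=\|g\|+\Lambda\|(f,h)\|+\|\D w\|_{L^\infty}y,\qquad J=y(0)+\int_0^Tn\dif t .
\]
Then $J\le C(\Lambda\|U(0)\|+\mathcal N)$.

\textbf{Step 1}: \emph{The full system.}
We have $z_t+w\cdot\D z+d=f-h$ and $\langle\cL u,\D p\rangle=\beta\langle\D d,\D p\rangle$. Therefore
\begin{align*}
\tfrac12\ddt\big(R\|z\|^2+\|u\|^2+\|\vt\|^2\big)&=\langle\cL u,u\rangle-\ep\|\D\vt\|^2+O(ny),\\
\tfrac12\ddt\big(R\|\D z\|^2+\|\D\vt\|^2\big)&=-R\langle\D d,\D p\rangle-\ep\|\Delta\vt\|^2+O(ny),\\
\ddt\langle u,\D p\rangle&=-R\|\D p\|^2+\beta\langle\D d,\D p\rangle+\gamma\|d\|^2-\ep\langle d,\Delta\vt\rangle+O(ny).
\end{align*}
In the source terms, all derivatives are moved onto the spectrally localized factor. The transport terms are integrated by parts; for instance,
\[
\langle w\cdot\D u,\D p\rangle+\langle u,\D(w\cdot\D p)\rangle=O\big(\|\D w\|_{L^\infty}\|u\|\|\D p\|\big).
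\]
Define
\[
\mathcal E=A_0\big(R\|z\|^2+\|u\|^2+\|\vt\|^2\big)+\frac\beta R\big(R\|\D z\|^2+\|\D\vt\|^2\big)+2\langle u,\D p\rangle .
\]
The terms $\langle\D d,\D p\rangle$ cancel in $\mathcal E'$. Since $\ep\le1$,
\[
\ep|\langle d,\Delta\vt\rangle|\le\frac{\beta\ep}{2R}\|\Delta\vt\|^2+C\|d\|^2 .
\]
So for a large $A_0$, independent of $k$ and $\ep$, we have $\mathcal E\simeq y^2$ and
\[
\mathcal E'+c\big(\|\D u\|^2+\|\D p\|^2+\ep\|\D\vt\|_{H^1}^2\big)\le Cny .
\]
The dissipation is at least $c\omega y^2$, where $\omega=\min\{1,\ep k^2\}$. Hence $(\sqrt{\mathcal E})'+c\omega\sqrt{\mathcal E}\le Cn$. This proves \eqref{duh}, and it also gives
\begin{equation}\label{e1}
\sup_{[0,T]}y+\omega\int_0^Ty\dif t\le CJ .
\end{equation}

\textbf{Step 2}: \emph{The pressure.}
Let $\tilde y=\|u\|+\Lambda\|p\|$. We claim that
\begin{equation}\label{e2}
\min\{1,k^2\}\int_0^T\tilde y\dif t\le CJ .
\end{equation}
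If $\ep k^2\ge1$, this is contained in \eqref{e1}. If $\ep k^2\le1$, we treat $\ep\Delta\vt$ as a source in the first equation and use
\[
\tilde{\mathcal E}=A_0\Big(\frac R\gamma\|p\|^2+\|u\|^2\Big)+\frac\beta\gamma\|\D p\|^2+2\langle u,\D p\rangle\simeq\tilde y^2 .
\]
The same cancellation occurs, and
\[
\tfrac12\tilde{\mathcal E}'=A_0\langle\cL u,u\rangle-R\|\D p\|^2+\gamma\|d\|^2+O\big((n+\ep k^2\Lambda\|\vt\|)\tilde y\big).
\]
For large $A_0$, the first three terms on the right sum to at most $-c\min\{1,k^2\}\tilde y^2$. The left side of \eqref{e2} is therefore at most $C(J+\ep k^2\Lambda|\vt|_1)$. By \eqref{e1}, this is at most $CJ$.

Thus $\min\{k,k^2\}|p|_1\le CJ$. Since $k^2=\min\{k,k^2\}\Lambda$ and $|p|_2^2\le|p|_1|p|_\infty$, we also get $k|p|_2\le CJ$.

\textbf{Step 3}: \emph{Parabolic smoothing.}
Testing the second equation with $u$ gives
\begin{equation}\label{e3}
\ddt\|u\|+ck^2\|u\|\le C\big(\|g\|+k\|p\|+\|\D w\|_{L^\infty}\|u\|\big).
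\end{equation}
For $k\ge1$, \eqref{e3} and \eqref{e2} give $k^2|u|_1\le CJ$. For $k\le1$ this bound is part of \eqref{e2}.

If $\ep k^2\le1$, then $\ep k^2\Lambda|\vt|_1\le CJ$ by \eqref{e1}. If $\ep k^2\ge1$, then $\Lambda=k$, and the same bound follows from
\[
\ddt\,k\|\vt\|+c\ep k^3\|\vt\|\le C(n+k^2\|u\|).
\]
Finally, multiply \eqref{e3} by $k^2\|u\|$ and use Young's inequality. This gives
\[
k|u|_\infty+k^2|u|_2\le C\big(k\|u(0)\|+|g|_2+k|p|_2+\|\D w\|_{L^2(0,T;L^\infty)}|u|_\infty\big).
\]
Every term of $\mathcal X$ is now estimated.
\end{proof}

\subsection{Nonlinear estimates}

Let $U$ be a strong solution on $[0,T]$. Each block $U_j$ solves \eqref{lin} with $w=u$ and sources $(f_j,g_j,h_j)+[u\cdot\D,\dot\Delta_j]U$. Let $\mathcal X_j$ and $\mathcal N_j$ be the corresponding quantities in Lemma \ref{linear}. For
\[
(s,q)\in\{(0,2),(\tfrac12,1),(1,2)\}
\]
define
\[
X^{s,q}=\|(2^{js}\mathcal X_j)_j\|_{\ell^q},\qquad N^{s,q}=\|(2^{js}\mathcal N_j)_j\|_{\ell^q},\qquad X_0^{s,q}=\|U(0)\|_{B^s_q}+\|U(0)\|_{B^{s+1}_q}.
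\]
By \eqref{linest},
\begin{equation}\label{sum}
X^{s,q}\le C\big(X_0^{s,q}+N^{s,q}\big).
\end{equation}
Write $p^{\rm lo}=\sum_{j\le0}p_j$ and $p^{\rm hi}=p-p^{\rm lo}$. Up to a constant, $X^{s,q}$ controls
\begin{equation}\label{list}
\|U\|_{\tL^\infty B^\sigma_q},\quad\ep\|\Delta\vt\|_{\tL^1B^\sigma_q},\quad\|\D u\|_{\tL^mB^{s+1}_q},\quad\|\D p\|_{\tL^2B^s_q},\quad\|\D p^{\rm hi}\|_{\tL^1B^s_q}
\end{equation}
for $\sigma=s,s+1$ and $m=1,2$. The small factor in the nonlinear terms will be
\[
Z=\|U\|_{\tL^\infty B^{3/2}}+\sum_{m=1,2}\|\D u\|_{\tL^mB^{3/2}}+\ep\|\Delta\vt\|_{\tL^1B^{3/2}}+\|\D p^{\rm lo}\|_{\tL^1B^{3/2}}\le CX^{1/2,1}.
\]

\begin{lemma}\label{nonlin}
There is $\eta_0\in(0,1)$ such that $Z\le\eta_0$ implies $N^{s,q}\le CZX^{s,q}$.
\end{lemma}

\begin{proof}
Write $X=X^{s,q}$. By \eqref{P3}, the commutators contribute at most $CZX$, and so does the last term of $\mathcal N_j$. It remains to bound $f$ and $h$ in $\tL^1B^\sigma_q$ for $\sigma=s,s+1$, and $g$ in $\tL^mB^s_q$ for $m=1,2$.

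Since $r=(1+p)/(1+\vt)$, \eqref{P4} shows that each coefficient $F\in\{b,\,r^\al-1,\,r^{\al-1}-1\}$ satisfies
\begin{equation}\label{coef}
\|F\|_{\tL^\infty B^{3/2}}\le CZ,\qquad\|F\|_{\tL^\infty B^\sigma_q}\le CX\quad(\sigma=s,s+1).
\end{equation}

\emph{The terms of $f$ and $h$.} By \eqref{P1} and \eqref{P2},
\begin{align*}
\|(p,\vt)\dv u\|_{\tL^1B^s_q}&\le C\|\D u\|_{\tL^1B^{3/2}}\|U\|_{\tL^\infty B^s_q},\\
\|(p,\vt)\dv u\|_{\tL^1B^{s+1}_q}&\le C\|U\|_{\tL^\infty B^{3/2}}\|\D u\|_{\tL^1B^{s+1}_q}+C\|\D u\|_{\tL^1B^{3/2}}\|U\|_{\tL^\infty B^{s+1}_q},\\
\ep\|b\Delta\vt\|_{\tL^1B^\sigma_q}&\le C\ep\|b\|_{\tL^\infty B^{3/2}}\|\Delta\vt\|_{\tL^1B^\sigma_q}+C\ep\|\Delta\vt\|_{\tL^1B^{3/2}}\|b\|_{\tL^\infty B^\sigma_q}.
\end{align*}
For $Q_0=\bS(u):\D u$ we have $\|Q_0\|_{\tL^1B^{3/2}}\le CZ^2$, and
\[
\|Q_0\|_{\tL^1B^s_q}\le C\|\D u\|_{\tL^1B^{3/2}}\|\D u\|_{\tL^\infty B^s_q},\qquad
\|Q_0\|_{\tL^1B^{s+1}_q}\le C\|\D u\|_{\tL^2B^{3/2}}\|\D u\|_{\tL^2B^{s+1}_q}.
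\]
By \eqref{list} and \eqref{coef}, each right side displayed is at most $CZX$. Both $Q$ and $Q/r$ have the form $(1+F)Q_0$, so one more use of \eqref{P2} gives the same bound for them.

\emph{The terms of $g$.} Multiplication by $r^{-1}=1+b$ is bounded on $\tL^mB^s_q$ by \eqref{P1}. Next,
\begin{align*}
\|(r^\al-1)\bS(u)\|_{\tL^mB^{s+1}_q}&\le CZ\|\D u\|_{\tL^mB^{s+1}_q}+C\|\D u\|_{\tL^mB^{3/2}}X,\\
\|b\cL u\|_{\tL^mB^s_q}+\|b\D p\|_{\tL^2B^s_q}&\le CZ\big(\|\D u\|_{\tL^mB^{s+1}_q}+\|\D p\|_{\tL^2B^s_q}\big),\\
\|b\D p\|_{\tL^1B^s_q}&\le CZ\|\D p^{\rm hi}\|_{\tL^1B^s_q}+C\|\D p^{\rm lo}\|_{\tL^1B^{3/2}}\|b\|_{\tL^\infty B^s_q}.
\end{align*}
Each of these is at most $CZX$.
\end{proof}

To absorb $N^{s,q}$ in \eqref{sum}, we must know that $X^{s,q}$ is finite. We decrease $\eta_0$ if necessary.

\begin{lemma}\label{finite}
If $U$ is a strong solution on $[0,T]$, $T<\infty$, and $\|U\|_{\tL^\infty B^{3/2}}\le\eta_0$, then the three norms $X^{s,q}$ are finite.
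\end{lemma}

\begin{proof}
Put $\mathcal H^m=\tL^mB^0_2\cap\tL^mB^2_2$. This space embeds in $\tL^mB^\sigma$ for $0<\sigma<2$. Since $T<\infty$ and $u\in L^2(0,T;H^3)$, it suffices to show that $U\in\mathcal H^\infty$ and $\zeta:=\Delta\vt\in\mathcal H^1$.

The functions $u$ and $\vt$ lie in $L^2(0,T;H^3)\cap H^1(0,T;H^1)$. As $|u_j|_\infty^2\le\|u_j(0)\|^2+2|u_j|_2|\partial_tu_j|_2$, and likewise for $\vt$, they lie in $\mathcal H^\infty$. For the density,
\[
\ddt\|a_j\|\le C\|\D u\|_{L^\infty}\|a_j\|+\|(r\dv u)_j\|+\|[u\cdot\D,\dot\Delta_j]a\|.
\]
By \eqref{P3} at fixed time and Minkowski's inequality, $a\in\mathcal H^\infty$. Then $p,b\in\mathcal H^\infty$ by \eqref{P2} and \eqref{P4}.

Next, $\vt_t-\ep\Delta\vt-\ep b\zeta\in L^1(0,T;H^2)\subset\mathcal H^1$. The heat equation $v_t-\ep\Delta v=\phi$ satisfies $\ep4^j|v_j|_1\le C(\|v_j(0)\|+|\phi_j|_1)$. Hence
\[
\zeta=\zeta^0+\mathcal T\zeta,\qquad\zeta^0\in\mathcal H^1,\qquad\mathcal T\zeta(t)=\ep\Delta\int_0^te^{\ep(t-t')\Delta}(b\zeta)(t')\dif t' .
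\]
By \eqref{P1} and \eqref{P2}, the operator $\mathcal T$ has norm at most $C\eta_0\le\frac14$ on $\tL^1B^0_2$ and on $\tL^1B^{3/2}$. Since $\zeta\in\tL^1B^0_2$, it follows that $\zeta=\sum_{n\ge0}\mathcal T^n\zeta^0$. By \eqref{P2} again,
\[
\|\mathcal T^{n+1}\zeta^0\|_{\tL^1B^2_2}\le\tfrac14\|\mathcal T^n\zeta^0\|_{\tL^1B^2_2}+C4^{-n}\|b\|_{\tL^\infty B^2_2}\|\zeta^0\|_{\tL^1B^{3/2}}.
\]
So the series also converges in $\tL^1B^2_2$.
\end{proof}

\subsection{Global existence and large time behavior}

\begin{proof}[Proof of Proposition \ref{pB}]
First let $\nu=1$, so that $X_0^{1/2,1}\le C\mathfrak d$. Let $T^*$ be the maximal time of existence. If $T<T^*$ and $Z(T)\le\eta_0$, with $\eta_0$ small enough, then \eqref{sum} and Lemmas \ref{nonlin} and \ref{finite} give
\begin{equation}\label{main}
X^{s,q}(T)\le CX_0^{s,q}
\end{equation}
for the three pairs $(s,q)$. In particular $Z(T)\le C\delta_0\le\eta_0/2$, if $\delta_0$ is small.

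By dominated convergence, $\|U\|_{\tL^\infty B^{3/2}}$ is continuous in $T$ on $[0,T^*)$. By Lemma \ref{finite}, $Z$ is continuous as long as that norm is at most $\eta_0$. Hence \eqref{main} holds for all $T<T^*$.

The pair $(\frac12,1)$ gives $\|V\|_{B^{3/2}}\le C\mathfrak d$, and so $|a|,|\vt|\le\frac13$ for small $\delta_0$. The pairs $(0,2)$ and $(1,2)$ bound the $H^2$ norm. Thus $T^*=\infty$ by Proposition \ref{local}.

Interpolation between $L^1$ and $L^\infty$ in time gives
\[
k|p_j|_2+k\Lambda|u_j|_2+\sqrt\ep\,k\Lambda|\vt_j|_2\le C\mathcal X_j,\qquad k=2^j .
\]
By \eqref{main}, $\D p\in L^2(0,\infty;H^1)$ and $(\D u,\D\vt)\in L^2(0,\infty;H^2)$. The rest of \eqref{reg} follows from the equations and from $\theta\D a=\D p-r\D\vt$.

For each $j$, the function $\|U_j(t)\|$ is integrable on $(0,\infty)$, because $\mathcal X_j<\infty$. It is also Lipschitz, by \eqref{reg}. So it tends to zero. Since $\sum_j(1+2^{4j})|U_j|_\infty^2<\infty$, dominated convergence gives \eqref{conv}.

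For general $\nu$, apply this to $V(\nu t,\nu x)$. By \eqref{scale}, it solves \eqref{S} with parameters $(1,\ep/\nu)$, and its initial norm in $B^{1/2}\cap B^{3/2}$ is comparable to $\mathfrak d$. In the original variables, \eqref{main} with $(s,q)=(1,2)$ gives
\[
\|\D^2V(t)\|\le C\big(\|\D^2V_0\|+\nu^{-1}\|\D V_0\|\big).
\]
Since $|a|,|\vt|\le\frac13$, the identity \eqref{entropy} gives $\|V(t)\|\le C\|V_0\|$. This proves \eqref{pBb}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th3}]
Recall that $\nu=\br^{\al-1}$ and $\ep=\kappa/\br$. The condition $\ep\le\nu$ means $\br^\al\ge\kappa$, so Theorem \ref{th3} is Proposition \ref{pB}.

For Theorem \ref{th1}, choose $\delta\le\delta_0/2$ so small that \eqref{hyp} implies $|a_0|\le\frac14$. Since $\al>2$, there is $L$ such that, for $\br\ge L$, the number $K=\kappa\br^{\al-2}$ satisfies
\[
\ep\le\nu,\qquad K\ge K_M,\qquad C_MK^{-1/6}\le\delta_0/2,
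\]
with $K_M$ and $C_M$ from Proposition \ref{pA}. That proposition gives a solution on $[0,t_1]$ with
\[
\|V(t_1)\|_{B^{3/2}}+\nu^{-1}\|V(t_1)\|_{B^{1/2}}\le\|a_0\|_{B^{3/2}}+C_MK^{-1/6}\le\delta_0 .
\]
Proposition \ref{pB} continues it to $[t_1,\infty)$ and gives \eqref{reg} and \eqref{conv}. Since $\nu\ge\sqrt K\ge1$, the bounds in the two propositions give \eqref{band}, \eqref{unif} and \eqref{rate}.
\end{proof}

\section{Sharpness of the Exponent}\label{s4}

Theorem \ref{th2} is a consequence of the following statement, which holds for every $\al>0$.

\begin{proposition}\label{pC}
Let $N>1$. There are a radial function $\theta_*\ge1$ with $\theta_*-1\in C_c^\infty$ and constants $T_*,\eta_*>0$, all depending only on $N,\al,\mu,\lambda,R$, with the following property. If $\ep(1+\nu)\le\eta_*$, then no strong solution of \eqref{S} on $[0,T_*(1+\nu)]$ with initial data $(r,u,\theta)=(1,0,\theta_*)$ satisfies $1/N\le r\le N$ throughout that time interval.
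\end{proposition}

\begin{proof}
Fix a smooth radial function $\chi$ with $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Set $\theta_*=1+(\Theta-1)\chi$, with $\Theta\ge2$ to be chosen. Suppose that a strong solution on $[0,T]$ satisfies $1/N\le r\le N$. By uniqueness it is radially symmetric. The constants $C_N,c_N$ below do not depend on $\Theta,T,\nu,\ep$.

By \eqref{entropy},
\begin{equation}\label{ent2}
\sup_{[0,T]}\int r\big(|u|^2+\theta-1-\ln\theta\big)+\int_0^T\!\!\int\frac Q\theta\le C\Theta .
\end{equation}

\textbf{Step 1}: \emph{The core keeps a high pressure.}
Let $m(t,x)=\int_{|y|\le|x|}r(t,y)\dif y$. By radial symmetry and conservation of mass,
\[
\dot m=0,\qquad|\D m|=4\pi|x|^2r .
\]
Put $\psi=(1-m/m_1)_+$ with $m_1=4\pi/3$. Then $\dot\psi=0$, and $\psi$ is supported in the ball of radius $\ell_1=N^{1/3}$. Also
\[
\int r\psi^2=\frac{m_1}3,\qquad\|\D\psi\|^2\le C_N .
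\]
The entropy $\mathsf s=\ln\theta-R\ln r$ satisfies $r\dot{\mathsf s}=(Q+\ep\Delta\theta)/\theta$. Therefore
\[
\ddt\int r\mathsf s\psi^2=\int\psi^2\frac Q\theta+\ep\int\big(\psi^2|\D\ln\theta|^2-2\psi\D\psi\cdot\D\ln\theta\big)\ge-\ep\|\D\psi\|^2 .
\]
At $t=0$, we have $\mathsf s=\ln\Theta$ on the support of $\psi$. Hence there is $\eta_N>0$ such that, if
\begin{equation}\label{short}
\ep T\le\eta_N,
\end{equation}
then the mean of $\mathsf s$ for the probability measure $(3/m_1)r\psi^2\dif x$ is at least $\ln\Theta-1$ on $[0,T]$. Since $\ln\theta\ge\mathsf s-R\ln N$, Jensen's inequality gives
\begin{equation}\label{hot}
\int_{|x|\le\ell_1}r\theta\ge\int r\psi^2\theta\ge c_N\Theta\qquad\text{on }[0,T].
\end{equation}

\textbf{Step 2}: \emph{A high pressure cannot last.}
Assume \eqref{short}. For $\ell_2>\ell_1$, let $\phi(x)=\varphi(|x|)\,x/|x|$, where
\[
\varphi(\xi)=\begin{cases}\xi/\ell_1,&0\le\xi\le\ell_1,\\1,&\ell_1\le\xi\le\ell_2,\\(\ell_2/\xi)^2,&\xi\ge\ell_2.\end{cases}
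\]
Then $\phi\in H^1\cap W^{1,\infty}$ and $\dv\phi\ge0$. Moreover, $\dv\phi=3/\ell_1$ for $|x|<\ell_1$, and $\int\dv\phi=4\pi\ell_2^2$. Since $u$ is radial,
\[
u\otimes u:\D\phi=\varphi'|u|^2\ge-2|u|^2/\ell_2 .
\]
Test the momentum equation with $\phi$. By \eqref{ent2} and \eqref{hot},
\begin{align*}
\ddt\int ru\cdot\phi+\nu\int r^\al\bS(u):\D\phi&=\int ru\otimes u:\D\phi+R\int(r\theta-1)\dv\phi\\
&\ge-\frac{C\Theta}{\ell_2}+\frac{3Rc_N\Theta}{\ell_1}-4\pi R\ell_2^2 .
\end{align*}
Choose first $\ell_2$ and then $\Theta$, both depending on $N$, so that each negative term is at most $Rc_N\Theta/\ell_1$ in absolute value. The right side is then at least $Rc_N\Theta/\ell_1$.

We now bound the left side. By \eqref{ent2}, $|\int ru\cdot\phi|\le C_N\sqrt\Theta$. The inequality $\theta\le2(\theta-1-\ln\theta)+2$ gives $\int r^\al\theta|\D\phi|^2\le C_N\Theta$. Using \eqref{coerc} and \eqref{ent2}, we obtain
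\[
\int_0^T\Big|\nu\int r^\al\bS(u):\D\phi\Big|\dif t\le C\Big(\int_0^T\!\!\int\frac Q\theta\Big)^{1/2}\Big(\nu\int_0^T\!\!\int r^\al\theta|\D\phi|^2\Big)^{1/2}\le C_N\Theta\sqrt{\nu T}.
\]
Integration over $[0,T]$ therefore yields $T\le C_N(1+\sqrt{\nu T})$. Hence $T\le C_N^*(1+\nu)$ for some constant $C_N^*$.

\textbf{Step 3}: \emph{Conclusion.}
Set $T_*=2C_N^*$ and $\eta_*=\eta_N/T_*$. If $\ep(1+\nu)\le\eta_*$, then $T=T_*(1+\nu)$ satisfies \eqref{short}. This contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\ell=\max\{1,2\kappa/\eta_*\}$, $\theta_0(x)=\theta_*(x/\ell)$ and $T_N=\ell T_*$. By \eqref{scale}, the function $(r,u,\theta)(\ell t,\ell x)$ solves \eqref{S} with data $(1,0,\theta_*)$ and parameters $(\nu/\ell,\ep/\ell)$. For $\al\le2$ and $\br\ge1$,
\[
\frac\ep\ell\Big(1+\frac\nu\ell\Big)=\frac\kappa{\ell\br}+\frac{\kappa\br^{\al-2}}{\ell^2}\le\frac{2\kappa}\ell\le\eta_* .
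\]
So Proposition \ref{pC} applies. Its time interval corresponds to $0\le t\le T_*(\ell+\nu)$, and $T_*(\ell+\nu)\le T_N(1+\nu)$.
\end{proof}

\begin{remark}
The two proofs identify a critical length $\ell_*=\sqrt{\nu\ep}=\sqrt\kappa\,\br^{\al/2-1}$ for every $\al>0$, provided $\br^\al\ge\kappa$. By \eqref{scale} and Propositions \ref{pA} and \ref{pB}, data $V_0(x/\ell)$ with $V_0$ as in \eqref{hyp} give a global solution satisfying \eqref{band} when $\ell\le c_M\ell_*$. Since $\ep\le\ell_*$, Proposition \ref{pC} applies to the hot spot $\theta_*(x/\ell)$ when $\ell\ge C_N\ell_*$. The length $\ell_*$ tends to infinity with $\br$ exactly when $\al>2$.
\end{remark}

\section{Asymptotic Behavior}\label{s5}

We now prove Theorem \ref{th4}. By \eqref{scale}, we may take $\nu=1$ and $\ep\le1$. In this section, constants may depend on $\ep$ and on the solution. Put $\sigma=\frac3{q_0}-\frac32\in[0,\frac32]$ and
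\[
E=\|U\|_{H^2},\qquad D=\|\D U\|_{H^1},\qquad
\mathfrak l_i^2=\sum_{j\le0}2^{2ij}\|U_j\|^2,\qquad\mathfrak h^2=\sum_{j\ge1}2^{4j}\|U_j\|^2 .
\]
Then $\|\D^iU\|\le C(\mathfrak l_i+\mathfrak h)$ for $i=0,1,2$, and $D\le C(\mathfrak l_1+\mathfrak h)$. By \eqref{conv}, $E(t)\to0$. The next two lemmas treat the low and the high frequencies.

\begin{lemma}\label{low}
For $i=0,1,2$,
\[
\mathfrak l_i(t)\le C(1+t)^{-\frac{\sigma+i}2}+C\int_0^t(1+t-t')^{-\frac14-\frac i2}\min\big\{(1+t-t')^{-\frac12}ED,\ D^2\big\}(t')\dif t' .
\]
\end{lemma}

\begin{proof}
Regard $U$ as a solution of \eqref{lin} with $w=0$ and source $G=(f,g,h)-u\cdot\D U$. Since $r$ and $\theta$ are bounded above and away from zero, \eqref{fgh} gives
\[
|G|\le C\big(|U||\D U|+|U||\D^2U|+|\D U|^2\big).
\]
Hence $\|G\|_{L^1}\le CED$ and $\|G\|_{L^{3/2}}\le CD^2$. Also $U(0)\in L^{q_0}$. Bernstein's inequality gives
\[
\|U_j(0)\|\le C2^{j\sigma},\qquad\|G_j\|\le C\min\{2^{3j/2}ED,\ 2^{j/2}D^2\}.
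\]
Now apply \eqref{duh} and use $\sum_{j\le0}2^{j\tau}e^{-c4^jt}\le C(1+t)^{-\tau/2}$ for $\tau>0$. The case $\sigma=i=0$ follows from the boundedness of $E$.
\end{proof}

\begin{lemma}\label{high}
For every large $t_0$, every $0\le\omega\le\frac52$ and every $t\ge t_0$,
\[
\sup_{t'\le t}(1+t')^\omega\mathfrak h(t')\le C_{t_0}+C\sup_{t_0\le t'\le t}(1+t')^\omega D(t')^2,
\]
where $C$ does not depend on $t_0$.
\end{lemma}

\begin{proof}
For large $t$, estimate \eqref{main} applies with initial time $t$. Work on $[t,t+T_0]$, with $T_0\ge1$. For $j\ge1$, $\mathcal X_j$ controls $2^j\int_t^{t+T_0}\|U_j\|\dif t'$. Apply \eqref{linest} on $[t',t+T_0]$ and average over $t'\in[t,t+T_0]$. Then apply it on $[t,t+T_0]$. This gives
\[
2^j\|U_j(t+T_0)\|\le CT_0^{-1}2^j\|U_j(t)\|+C\mathcal N_j .
\]
Fix $T_0$ so that the first coefficient is at most $\frac12$.

On an interval of length $T_0$ we have $Z\le CX^{1,2}$. Indeed, the blocks $j\ge1$ contribute at most $C\sum_{j\ge1}2^{j/2}\mathcal X_j$, and the blocks $j\le0$ at most $C\sum_{j\le0}2^{3j/2}|U_j|_\infty$. Moreover, $X^{1,2}\le CD(t)$ by \eqref{main}. Lemma \ref{nonlin} therefore gives
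\[
\mathfrak h(t+T_0)\le\tfrac12\mathfrak h(t)+CD(t)^2 .
\]
Take $t_0$ so large that $(1+T_0/(1+t_0))^{5/2}\le\frac32$. Multiply by $(1+t+T_0)^\omega$ and take the supremum over $t\ge t_0$ in a bounded interval. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
\textbf{Step 1}: \emph{First derivatives.}
Let $\omega=\frac{\sigma+1}2\le\frac54$ and $\mathcal M(t)=\sup_{t'\le t}(1+t')^\omega D(t')$. Given $\eta>0$, take $t_0$ so large that $D\le E\le\eta$ on $[t_0,\infty)$. We have
\[
\int_0^t(1+t-t')^{-5/4}(1+t')^{-\omega}\dif t'\le C(1+t)^{-\omega}.
\]
Lemma \ref{low} with $i=1$ and Lemma \ref{high} then give $\mathcal M\le C_{t_0}+C\eta\mathcal M$. For small $\eta$ this shows that
\[
D(t)\le C(1+t)^{-\frac{\sigma+1}2}.
\]
Lemma \ref{high} with $\omega=1+\sigma$ now yields $\mathfrak h(t)\le C(1+t)^{-1-\sigma}$.

\textbf{Step 2}: \emph{The $L^2$ norm.}
Since $E$ is bounded and $\sigma\le\frac32$,
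\[
\mathfrak l_0(t)\le C(1+t)^{-\frac\sigma2}+C\int_0^t(1+t-t')^{-\frac34}(1+t')^{-\frac{\sigma+1}2}\dif t'\le C(1+t)^{-\frac\sigma2}.
\]
Thus $E(t)\le C(1+t)^{-\sigma/2}$.

\textbf{Step 3}: \emph{Second derivatives.}
In Lemma \ref{low}, use the first bound on $[0,t/2]$ and the second on $[t/2,t]$. This gives
\[
\mathfrak l_2(t)\le C(1+t)^{-1-\frac\sigma2}+C(1+t)^{-\frac74}\int_0^{t/2}(1+t')^{-\sigma-\frac12}\dif t'+C(1+t)^{-1-\sigma}.
\]
The integral is at most $C(1+t)^{\frac34-\frac\sigma2}$. Hence $\|\D^iU(t)\|\le C(1+t)^{-(\sigma+i)/2}$ for $i=0,1,2$.

Finally, $a$ is a smooth function of $(p,\vt)$ on their range, and $\|\D U\|_{L^4}^2\le C\|U\|_{L^\infty}\|\D^2U\|$. So $\|\D^iV\|\le C\|\D^iU\|$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
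\bibitem{D00} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations, \emph{Invent. Math.} 141 (2000), 579--614.
\bibitem{D01} R. Danchin, Global existence in critical spaces for flows of compressible viscous and heat-conductive gases, \emph{Arch. Ration. Mech. Anal.} 160 (2001), 1--39.
\bibitem{DX} R. Danchin, J. Xu, Optimal decay estimates in the critical $L^p$ framework for flows of compressible viscous and heat-conductive gases, \emph{J. Math. Fluid Mech.} 20 (2018), 1641--1665.
\bibitem{DM} R. Duan, H. Ma, Global existence and convergence rates for the 3-D compressible Navier--Stokes equations without heat conductivity, \emph{Indiana Univ. Math. J.} 57 (2008), 2299--2319.
\bibitem{GH} Y. Gu, X. Huang, Implosion for the three-dimensional full compressible Navier--Stokes equations, arXiv:2612.07259.
\bibitem{Hoff} D. Hoff, Discontinuous solutions of the Navier--Stokes equations for multidimensional flows of heat-conducting fluids, \emph{Arch. Ration. Mech. Anal.} 139 (1997), 303--354.
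\bibitem{HL} X. Huang, J. Li, Global classical and weak solutions to the three-dimensional full compressible Navier--Stokes system with vacuum and large oscillations, \emph{Arch. Ration. Mech. Anal.} 227 (2018), 995--1059.
\bibitem{HLZ1} X. Huang, J. Li, R. Zhang, Global large strong solutions to the compressible Navier--Stokes equations with density-dependent viscosities, case I: isentropic flows, arXiv:2408.04305.
\bibitem{HLZ2} X. Huang, J. Li, R. Zhang, Global large strong solution of the 3D inhomogeneous Navier--Stokes equations with density-dependent viscosity, arXiv:2408.00333.
\bibitem{LLS} Y. Li, P. Lu, Z. Shang, Global well-posedness and asymptotic behavior of large strong solutions to the 3D full compressible Navier--Stokes equations with temperature-dependent coefficients, arXiv:2508.06933.
\bibitem{LLSY} Y. Li, P. Lu, Z. Shang, S. Yu, Global existence and asymptotic behavior of large strong solutions to the 3D full compressible Navier--Stokes equations with density-dependent viscosities, arXiv:2408.05138.
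\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, \emph{J. Math. Kyoto Univ.} 20 (1980), 67--104.
\bibitem{Nash} J. Nash, Le probl\`eme de Cauchy pour les \'equations diff\'erentielles d'un fluide g\'en\'eral, \emph{Bull. Soc. Math. France} 90 (1962), 487--497.
\bibitem{Sid} T. C. Sideris, Formation of singularities in three-dimensional compressible fluids, \emph{Comm. Math. Phys.} 101 (1985), 475--485.
\bibitem{Tad} E. Tadmor, A minimum entropy principle in the gas dynamics equations, \emph{Appl. Numer. Math.} 2 (1986), 211--219.
\bibitem{Valli} A. Valli, An existence theorem for compressible viscous fluids, \emph{Ann. Mat. Pura Appl.} 130 (1982), 197--213.
\bibitem{Yu} H. Yu, Global existence of strong solutions to the 3D isentropic compressible Navier--Stokes equations with density-dependent viscosities, \emph{Math. Methods Appl. Sci.} 46 (2023).
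\end{thebibliography}

\end{document}
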